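\documentclass[aps,nofootinbib,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Jvec}{{\bf J}}

\begin{document}

\title{Ladders, bridges, and the decay exponents of spin networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin networks, or $3nj$-symbols, decay as powers of the spins in the
semiclassical limit. They are largest on caustics, where the power has
been known only in examples. We determine the worst-case power for
arbitrary irreducible networks, up to an absolute constant factor. It
is comparable to a degree that can be read from the ladders and bridges
of the graph. We also prove a bound that is uniform in the graph, with
an exponent linear in the number of vertices outside ladders. This
gives the Amit-Roginsky model a complete $1/N$ hierarchy, with finitely
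many families of diagrams at each order.
\end{abstract}

\maketitle

\emph{Introduction.}---Spin networks are the numbers obtained by
contracting Wigner $3j$-symbols along the edges of a cubic graph
\cite{Yutsis}. They are the recoupling coefficients of angular momentum
theory, the amplitudes of simplicial quantum gravity \cite{PR}, and the
group factors of Feynman diagrams in $SU(2)$-invariant field theories
\cite{AR,BD,BLM}. In each of these settings one needs to know how large
a network can be when its spins are large.

In this paper we answer this question for arbitrary graphs, up to a
constant factor in the exponent. The answer is combinatorial. Every
part of an irreducible graph adds to the decay in proportion to its
size, with the exception of ladders, and ladders are exempt only when
they can be removed without leaving a bridge.

The asymptotic formula for the $6j$-symbol is due to Ponzano and Regge
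\cite{PR} and was proved by Roberts \cite{Roberts}. A formula for the
$9j$-symbol was proposed in \cite{HL}, and methods for the Maslov
indices of such formulas were developed in \cite{EHHL}. Costantino and
March\'e \cite{CM} found the leading term for general graphs under
nondegeneracy hypotheses. All these formulas fail on caustics, where
the classical configurations of a large graph may be very singular or
form continuous families. Without such hypotheses, Garoufalidis and van
der Veen \cite{GvdV} proved that an asymptotic expansion exists along
each ray of spins, but did not determine its powers, and Abdesselam
\cite{Abd} proved that a network without loops is at most 1 in modulus.

We also obtain consequences for field theory. Amit and Roginsky
\cite{AR} conjectured that at equal spins every non-melonic network is
smaller than the melonic ones by some power of the spin. Recent accounts
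\cite{BD,BLM} list this as unproved. Our bounds contain that statement
and extend it to all orders, giving a classification of diagrams like
the one found for tensor models by Gurau and Schaeffer \cite{GS}.

We work with a connected cubic graph $\Gamma$ with $V$ vertices, whose
edges carry spins $j_e$ of dimension $d_e=2j_e+1$. We write
$\{\Gamma\}$ for the contraction of $3j$-symbols of unit norm; its sign
will not matter. The spins are \emph{$\eta$-regular} if
$d_e+d_f-d_g\ge\eta\max d$ for the three edges at each vertex, taken in
any order. This keeps each triangle from collapsing, and says nothing
about how the triangles fit together. We put
\begin{equation}
N=\min_e d_e,\qquad A(\Gamma)=N^{V/2-1}\{\Gamma\}.
\end{equation}
The \emph{decay exponent} $\omega(\Gamma)$ is the supremum of the
numbers $\omega$ such that, for every $\eta>0$, $A=O(N^{-\omega})$ on
$\eta$-regular spins.

We assume that $\Gamma$ is \emph{irreducible}: $V\ge4$, and every cut of
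at most three edges isolates a single vertex. Other networks vanish or
factor into these and the trivial two-vertex graph \cite{Yutsis}. The
simplest irreducible graphs are the \emph{closed ladders}, that is,
prisms and M\"obius ladders, which include the $6j$-, $9j$- and
$12j$-symbols. In any other, as we check below, the 4-cycles, or
\emph{squares}, group into disjoint \emph{ladders}. A ladder has two
rails, $r\ge2$ rungs, and two outer edges at each end.

To \emph{remove} a ladder with $r\ge3$ is to delete its vertices and
join the two outer edges at each end to each other. A set $\cL$ of such
ladders, possibly empty, is \emph{removable} if removing all of them
leaves no bridge. What is left may be disconnected and may contain
circles without vertices. If $V_\cL$ vertices are left, we define the
degree
\begin{equation}
D(\Gamma)=\min_{\cL\ \rm removable}\bigl(|\cL|+V_\cL\bigr).
\end{equation}

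\emph{Derivation and Results.}---Our main result is that every
irreducible graph other than a closed ladder satisfies
\begin{equation}
c\,D(\Gamma)\le\omega(\Gamma)\le D(\Gamma),
\label{main}
\end{equation}
where $c$ is an absolute constant; the proof gives $c=10^{-9}$. It rests
on a bound that is uniform in the graph. Let $q$ be the number of
squares and $s=\max(1,V-2q)$. There is an $N_0$, depending only on
$\eta$, such that for all irreducible graphs and all $\eta$-regular
spins with $N\ge N_0$,
\begin{equation}
|A(\Gamma)|\le N^{-cs}.
\label{uniform}
\end{equation}
On the way we show that, with $C_\eta$ depending only on $\eta$,
\begin{equation}
|A(\Gamma)|\le C_\eta\,(\log N)/N\qquad(V\ge8).
\label{eight}
\end{equation}

We first prove one estimate for $6j$-symbols and turn it into operator
bounds for small pieces of a network. We then find many such pieces in
any graph, which gives (\ref{eight}), (\ref{uniform}) and the left side
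of (\ref{main}). Finally we construct spins that give the right side.
Throughout, $N$ is large. Until (\ref{uniform}) is proved, the constants
implied by $\lesssim$ and $\asymp$ depend only on $\eta$.

Let spins $j_1,j_2,j_3$ of dimensions $\alpha\le\beta$ and $\gamma$ meet
at a vertex. For $0\le k\le\alpha-1$ put
\begin{equation}
\lambda_k=(-1)^{j_1+j_2+j_3+k}\sqrt{\alpha\beta}\,
\left\{\begin{array}{ccc}k&j_1&j_1\\ j_3&j_2&j_2\end{array}\right\}.
\label{lambda}
\end{equation}
Then $\lambda_0=1$, and the orthogonality relations \cite{Edmonds} give
$|\lambda_k|\le1$ and $\sum(2k+1)\lambda_k^2=\alpha\beta/\gamma$. We
claim that
\begin{equation}
\sum_k(2k+1)\lambda_k^4\le\sigma,\qquad \sigma=C_\eta\log N.
\label{fourth}
\end{equation}

The proof is a discrete WKB argument. The recursion relation of Schulten
and Gordon \cite{SG} reads
\begin{equation}
a_{k+1}\lambda_{k+1}+a_k\lambda_{k-1}=b_k\lambda_k,
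\label{rec}
\end{equation}
where $a_k=a(k)$, $b_k=b(k+\frac12)-(2k+1)/4$, and
\begin{align*}
a(x)&=x\,[(\alpha^2-x^2)(\beta^2-x^2)]^{1/2},\\
b(x)&=x\,(\alpha^2+\beta^2-\gamma^2-2x^2).
\end{align*}
Define $p^2=a^2-b^2/4=\gamma^2x^2(x_0^2-x^2)$. The turning point $x_0$
is the height over the side $\gamma$ of the triangle with sides
$\alpha,\beta,\gamma$. Regularity gives $x_0\asymp N$ and
$\beta-x_0\asymp N$, but $\Delta=\alpha-x_0\ge0$ may be small.

For $0<x<x_0$ put $\delta=\min(x,x_0-x)$, $Z=b/2+ip$ and $\kappa=p'/2p$.
When $x\le x_0/2$ we have $a\asymp p\asymp N^2x$. When $x\ge x_0/2$ we
have $p\asymp N^{5/2}\delta^{1/2}$ and $a\asymp
N^{5/2}(\Delta+\delta)^{1/2}$. In both ranges
\[
|Z'|\lesssim\frac a\delta,\quad|Z''|\lesssim\frac a{\delta^2},\quad
|\kappa|\lesssim\frac1\delta,\quad|\kappa'|\lesssim\frac1{\delta^2}.
\]
Let $t_k=e^{-\kappa}Z/a$, evaluated at $x=k$, and
$e_k=a_{k+1}t_{k+1}+a_k/t_k-b_k$. In the Taylor expansion of $e_k$ about
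$k+\frac12$ the first-order terms are $ip'-2i\kappa p=0$, so
$|e_k|\lesssim a/\delta^2$.

Now set $W_k=a_k(\lambda_k-t_k\lambda_{k-1})$ and $\rho_k=a_k\,{\rm
Im}\,t_k\asymp p(k)$. Since the $\lambda_k$ are real,
$|\lambda_k|\le|W_{k+1}|/\rho_{k+1}$. From (\ref{rec}) and the
definition of $e_k$,
\[
W_{k+1}=W_k/t_k-e_k\lambda_k,\qquad
\rho_{k+1}=\rho_k/|t_k|^2+{\rm Im}\,e_k.
\]
Thus $I_k=|W_k|^2/\rho_k$ grows by at most a factor $1+O(a/p\delta^2)$
in each step, provided $a/p\delta^2$ is small. Take large constants
$k_0$ and $C_0$, and let $w=C_0(1+\Delta)^{1/3}$. For $k_0\le k\le
x_0-w$ the numbers $a/p\delta^2$ are small and have bounded sum. Hence
$I_k\lesssim I_{k_0}\lesssim N^2$ and $\lambda_k^2\lesssim N^2/p(k)$.
These $k$ contribute $\lesssim\sum1/\delta\lesssim\log N$ to
(\ref{fourth}).

It remains to treat $k>x_0-w$. If $\Delta$ is below a large constant,
only boundedly many $k$ remain. For them $a_k\asymp N^{5/2}$ and
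$|b_k|\lesssim N^{5/2}$, so (\ref{rec}) preserves the bound
$|\lambda_k|\lesssim N^{-1/4}$, and they contribute $O(1)$.

Otherwise $w\ll\Delta\asymp w^3$. Then $b$ has a constant sign $\tau$
for $x\ge x_0-2w$, and $\mu_k=\tau^k\lambda_k$ satisfies
\begin{equation}
a_{k+1}(\mu_{k+1}-\mu_k)-a_k(\mu_k-\mu_{k-1})=u_k\mu_k,
\label{airy}
\end{equation}
with $u_k=|b_k|-a_k-a_{k+1}$. We estimate $u_k$ from
$|b|-2a=-4p^2/(|b|+2a)$, writing $a_*=N^{5/2}\Delta^{1/2}$. For
$|k-x_0|\le2w$ we have $a\asymp a_*$ and $|a''|\lesssim a_*/\Delta^2$,
so $|u_k|\lesssim a_*/w^2$. For $k\ge x_0+w$ we have $|b|+2a\lesssim
a_*$ and $-p^2\gtrsim N^5w$. Also $a''$ is bounded above by $O(N)$,
because $a$ is the concave decreasing function
$[(\alpha-x)(\beta-x)]^{1/2}$ times an increasing function with bounded
second derivative. So $u_k\gtrsim a_*/w^2$ in this range.

At $k=\lfloor x_0-w\rfloor$ we have $|t_k-\tau|\lesssim1/w$, and the
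bound on $I_k$ gives $|\mu_k|\lesssim\mu_*$ and
$|\mu_k-\mu_{k-1}|\lesssim\mu_*/w$, where $\mu_*=(Nw)^{-1/4}$. By
(\ref{airy}) and Gronwall's inequality these bounds persist up to
$k_1=\lceil x_0+w\rceil$. Since $a_\alpha=0$, summing (\ref{airy}) gives
\[
a_k(\mu_{k-1}-\mu_k)=\sum_{i\ge k}u_i\mu_i.
\]
By downward induction, the $\mu_k$ with $k\ge k_1$ have one sign and
decreasing modulus. The same identity at $k=k_1$ then gives $\sum_{k\ge
k_1}|\mu_k|\lesssim w\mu_*$. So the range $k>x_0-w$ contributes
$\lesssim Nw\mu_*^4=1$, and (\ref{fourth}) is proved. From now on
\[
\epsilon=(\sigma/N)^{1/4},
\]
and $N_0$ is so large that $\epsilon\le N^{-1/5}$ and
$1\le\sigma^{1/2}\le1/\epsilon$.

Next we bound pieces of a network. Multiply every $3j$-symbol by $\sqrt
N$, so that the full contraction is $\pm NA$. For a set $X$ of vertices,
let $T_X$ be the tensor obtained by contracting the edges inside $X$,
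and let $|T_X|$ be its Hilbert-Schmidt norm. Once each outer edge of $X$
is declared an input or an output, $T_X$ is an operator, with a norm
$\|X\|\le|T_X|$. Partition the vertices into an ordered list of sets
$X_i$, and direct each edge from the earlier set to the later one. The
contraction is then a product of operators, so
\begin{equation}
N|A|\le\prod_i\|X_i\|.
\label{product}
\end{equation}
The norm of a subset that is cut into parts obeys the same inequality.
By Schur's lemma, a single vertex with both an input and an output has
norm at most 1.

Suitable orderings come from the following theorem \cite{LEC}. The
vertices of a 2-connected graph can be listed, with the first and last
prescribed, so that each of the others has an earlier and a later
neighbor. We call such a list a \emph{sweep}. An irreducible graph is
simple and 3-connected. So if we contract some disjoint connected sets
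$X$, the only possible cut vertices are the \emph{separating} sets,
those with $\Gamma-X$ disconnected. Similarly, if $X$ is a connected
proper subset, merging its complement into one vertex gives a
2-connected graph. A sweep that ends at this vertex shows that
\begin{equation}
|T_X|\le\sqrt N\qquad(X\ \hbox{connected}).
\label{connected}
\end{equation}

Cycles do better. Write the tensor at a vertex of an induced cycle $C$
as a family of matrices $M_m$, indexed by its outer edge. Then $|T_C|^2$
is the trace of the composite of the maps $Y\mapsto\sum_mM_mYM_m^\dagger$
around the cycle. On the component of spin $k$ each map is an isometry
times a scalar of modulus $N|\lambda_k|/\sqrt{\alpha\beta}\le|\lambda_k|$
\cite{Edmonds}. H\"older's inequality and (\ref{fourth}) give
\begin{equation}
|T_C|^2\le\sigma\qquad(\hbox{length}\ge4).
\label{cycleHS}
\end{equation}

A \emph{rung} is a pair of adjacent vertices, each with one outer input
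and one outer output. It is an operator $R=\sum_mM_m\otimes M'_m$ of
norm at most 1. The number $\tr(RR^\dagger)^2$ is the contraction of a
square made from the $M_m$ with a square made from the $M'_m$. By
(\ref{cycleHS}) and the Cauchy-Schwarz inequality,
\begin{equation}
\tr(RR^\dagger)^2\le\sigma.
\label{rung}
\end{equation}
A ladder $L$ is a product of at least two rungs, so
$|T_L|\le\sigma^{1/2}$.

We now exhibit three kinds of pieces, each with
\begin{equation}
\|X\|\le\epsilon.
\label{gain}
\end{equation}
The first is a ladder with exactly one input or exactly one output. By
Schur's lemma its norm is at most $|T_L|/\sqrt N\le\epsilon^2$.

The second is a \emph{zigzag}, an induced path $v_1v_2v_3$ in which each
end has one outer input and one outer output. By transposing, we may
assume that the outer edge at $v_2$ is an input. The operator is then
$T=U^\dagger(R\otimes1)$, where $R$ is the rung $v_1v_2$ and
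$U^\dagger$, of norm at most 1, joins the edge $v_2v_3$ with the input
at $v_3$. With $P=RR^\dagger$,
\[
\|T\|^4=\|U^\dagger(P\otimes1)U\|^2\le\|U^\dagger(P^2\otimes1)U\|.
\]
Write $P^2=\sum_i|q_i\rangle\langle q_i|$, and regard $\langle q_i|$ as
a matrix $Q_i$ from the output $e$ at $v_1$ to the edge $v_2v_3$. For a
vector $\psi$ on the two outputs, $(\langle q_i|\otimes1)U\psi$ is
obtained from $(Q_i\otimes1)\psi$ by applying the tensor at $v_3$, read
in another direction. Its norm is therefore at most
$\|(Q_i\otimes1)\psi\|$. The operator $\sum_iQ_i^\dagger Q_i$ is a
partial trace of the invariant operator $P^2$, so it is the scalar $\tr
P^2/d_e$. By (\ref{rung}), $\|T\|^4\le\sigma/N$.

The third is an induced cycle of length $m\ge5$ with at least one input
and one output. Label its vertices $i$ or $o$ according to their outer
edges. Suppose two vertices at distance 2 have the same label, say $o$,
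and consider the triple with these ends. We may assume that some $i$
lies outside the triple; if the only $i$ is in its middle, shift the
triple by two steps. List the other vertices first, working outward from
that $i$, and the triple last. Each single vertex then has an input and
an output, and the triple is a zigzag. The label $i$ is treated in the
reverse order. If no two such vertices exist, the labels at positions
$0,\ldots,m-1$ read $iioo\,iioo\cdots$ and $m\ge8$. Then the order
$4,3,\{0,1,2\},5,\ldots,m-1$ works in the same way. This proves
(\ref{gain}).

So far the results have been local. To use them globally we must place
many pieces in a single ordering. We begin with disjoint cycles, using a
relative form of Tutte's theorem on nonseparating cycles \cite{Tutte};
the argument follows \cite{Diestel}. Fix a nonempty vertex set $Y$. For
a cycle $C$ that avoids $Y$, let $B(C)$ be the union of the components
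of $\Gamma-C$ that meet $Y$. Call $C$ \emph{clean} if it is induced and
$B(C)=\Gamma-C$. We claim that $C$ is a sum, modulo 2, of clean cycles
that avoid $B(C)$.

We use downward induction on $|B(C)|$. If every vertex of $C$ has a
neighbor in $B(C)$, then $C$ is clean, since $\Gamma$ is cubic.
Otherwise there is an arc of $C$ whose ends $x,y$ have neighbors in
$B(C)$ and whose nonempty interior has none. By 3-connectivity, a third
vertex of $C$ has a neighbor in $B(C)$, and there is a path in
$\Gamma-\{x,y\}$ from the interior of the arc to the rest of $C$ that
meets $C$ only at its ends. This path avoids $B(C)$. It splits $C$ into
two cycles, one missing $x$ and the other missing $y$. Both have a
strictly larger $B$, which proves the claim.

Given $\nu\ge2$ disjoint cycles, we replace each in turn by one of its
clean summands, taking for $Y$ the union of the others. The replacement
stays in the set $\Gamma-B(C)$, which is connected and avoids the other
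cycles. So it does not spoil the cycles already treated. We end with
$\nu$ disjoint induced cycles such that each component of the complement
of one contains another.

This proves (\ref{eight}). If $V\ge8$, a shortest cycle has length $m\le
V/2$, since for $m\ge5$ its outer neighbors are distinct. Its complement
has $V-m$ vertices and $3V/2-2m\ge V-m$ edges, so it contains a second
cycle. After cleaning, neither cycle is separating, and neither is a
triangle, by irreducibility. Contract both and sweep from one to the
other. Then (\ref{product}) and (\ref{cycleHS}) give
$|A|\le\sigma/N=\epsilon^4$.

For the $9j$-symbol, a square and its connected complement give
$|A|\le\epsilon^2$. For the $6j$-symbol, the argument for
(\ref{cycleHS}) gives $|T_C|^4\lesssim N\sigma$ on a triangle, so
$|A|\lesssim\epsilon$. Thus (\ref{uniform}) holds for all closed
ladders, where $s=1$. We exclude these from now on.

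Suppose that $\Gamma$ contains $\nu$ disjoint cycles, none of which is a
sum of squares. We show that
\begin{equation}
|A|\le\epsilon^{\nu/3}.
\label{cycles}
\end{equation}
For $\nu\le1$ this follows from (\ref{eight}). Otherwise clean the
cycles, always choosing a summand that is not a sum of squares and so
has length at least 5. Say that $\nu_0$ of the clean cycles are
nonseparating and $\nu_1$ are separating. Each component $K$ of the
complement of one cycle contains a nonseparating one. Indeed, $K$
contains a cycle of the family, and if this separates, it cuts off a
component strictly inside $K$, to which we apply the same argument. In
particular $\nu_0\ge2$.

We now use two orderings. First contract only the nonseparating cycles,
and sweep from one of them to another. By (\ref{gain}),
$N|A|\le\sigma\epsilon^{\nu_0-2}$, so $|A|\le\epsilon^{\nu_0}$. Second,
contract all the cycles, and add an auxiliary vertex joined to the
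nonseparating ones. By the preceding paragraph this graph is
2-connected. Sweep from the auxiliary vertex to a nonseparating cycle.
Every other part, except possibly the nonseparating cycles, has an input
and an output in $\Gamma$. Hence
$N|A|\le\sigma^{\nu_0/2}\epsilon^{\nu_1}\le\epsilon^{\nu_1-\nu_0}$. The
square of the first bound times the second gives (\ref{cycles}).

Before treating graphs with few disjoint cycles, we check that the
squares form ladders. Two squares with a common vertex have a common
edge. If they have two common edges, irreducibility forces $\Gamma$ to
be $K_4$ or $K_{3,3}$. If a square shares two adjacent edges with other
squares, we get seven vertices with only three outer edges, and $\Gamma$
is the cube. These graphs are closed ladders. So the squares form chains
glued along opposite sides. If a chain closes up, or two of its outer
edges coincide, $\Gamma$ is again a closed ladder. Each chain is
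therefore an induced ladder with four outer edges. It is nonseparating,
since each component of its complement needs three of them.

Contract every ladder to a vertex of degree 4. This gives a 2-connected
graph $G$ with $n$ vertices, possibly with parallel edges. A ladder with
$r$ rungs has $2r$ vertices and $r-1$ squares, so
\begin{equation}
n\le V-2q\le2n.
\label{ns}
\end{equation}
Let $\nu$ be the largest number of disjoint cycles in $G$, counting two
parallel edges as a cycle. These lift to disjoint cycles of $\Gamma$
that are not sums of squares, because the contraction kills every
square. So (\ref{cycles}) applies.

When $\nu$ is small, $G$ is locally like a tree, and we use a random
ordering. Choose a maximal set of vertices of $G$ at mutual distance at
least 5. A ball of radius 4 has at most 161 vertices, so we have chosen
at least $n/161$. To each chosen vertex we attach a \emph{block}. If the
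vertex or one of its neighbors is a ladder, the block is that ladder.
Otherwise it is the path formed by the vertex and two of its neighbors.
Blocks have at most five outer edges and lie at mutual distance at least
3. So no vertex is adjacent to two blocks.

Delete the blocks. At most $\nu$ of the remaining components contain a
cycle. Each of the others has a vertex that sends two edges to one
block, and so forms a cycle with that block. A block serves at most two
components in this way, so there are at most $3\nu$ components in all.

Let $M=3220$. Cut each component with at least $M$ vertices into
connected \emph{clusters} of size between $M$ and $4M$. To do this, root
a spanning tree at a leaf, repeatedly cut off a minimal branch with at
least $M$ vertices, and add the remainder to an adjacent piece. Each
smaller component is a cluster by itself. There are at most $n/M+3\nu$
clusters.

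Call a block spoiled if two of its outer edges end in the same cluster.
It then forms a cycle with that cluster. A cluster is adjacent to at
most $4M$ blocks, so at most $4M\nu$ blocks are spoiled. Now declare
each cluster early or late, independently and with equal probability,
and regard edges from early clusters as inputs. An unspoiled block
becomes one of the first two kinds of piece in (\ref{gain}) with
probability at least $1/4$. So some choice produces at least
$n/644-M\nu$ such pieces.

Merge every other block into an adjacent cluster. List the early
clusters, then the pieces, then the late clusters. By (\ref{product}),
(\ref{connected}) and (\ref{gain}),
\begin{equation}
|A|\le N^{(n/M+3\nu)/2}\,\epsilon^{\,n/644-M\nu}.
\label{clusters}
\end{equation}
(If there are no pieces, this is weaker than $|A|\le1$.) Write
$|A|=N^{-y}$. Since $\epsilon\le N^{-1/5}$, (\ref{cycles}) gives
$y\ge\nu/15$, and (\ref{clusters}) gives $y\ge n/6440-646\nu$.
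Eliminating $\nu$, we find
\begin{equation}
y\ge n/(7\times10^7).
\label{linear}
\end{equation}
With (\ref{ns}), this proves the uniform bound (\ref{uniform}).

We now fix $\Gamma$, let constants depend on it, and take account of the
lengths $r_L$ of the ladders. The total spin $k$ of a pair of rails is
conserved along a ladder. Split each ladder with $r_L\ge3$ into a low
part, $k\le N/3n$, and a high part, $k>N/3n$. This writes $A$ as a
finite sum. In a given term, let $\cL$ be the set of ladders that are
low.

The term vanishes unless $\cL$ is removable. For suppose that removing
$\cL$ leaves a bridge. Then $\Gamma$ has a cut consisting of one edge
$e$ and pairs of rails from distinct low ladders. The tensor on one side
is invariant, so it vanishes unless $j_e$ is at most the sum of the
spins $k$ of these pairs. But that sum is at most $N/3<j_e$.

A rung acts on spin $k$ as a scalar, whose fourth power is at most
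$\sigma/(2k+1)$ in modulus by (\ref{rung}). So a high ladder has
$|T_L|\lesssim\sigma^{1/2}\epsilon^{r_L-2}$, while every ladder has
$|T_L|\le\sigma^{1/2}$. Sweeping $G$ gives
$|A|\lesssim\sigma^{n/2}\epsilon^h$, where
\[
h=\min_{\cL\ \rm removable}\ \sum_{L\notin\cL}(r_L-2).
\]
Hence $\omega\ge h/4$. For the minimizing set, $|\cL|+V_\cL\le4n+2h$.
Together with (\ref{linear}), this proves $\omega\ge cD$.

For the other side of (\ref{main}) we must find spins at which the
network is large. We start from an averaging argument that goes back to
Wigner \cite{Wigner}. Let $\Gamma_1$ be any connected bridgeless cubic
graph, with $V_1$ vertices and $E_1=3V_1/2$ edges. With normalized Haar
measure on $SU(2)$ and characters $\chi_d$, we have \cite{CM}
\begin{equation}
|\{\Gamma_1\}|^2=\int\prod_vdg_v\prod_{e=uv}\chi_{d_e}(g_ug_v^{-1}),
\label{wigner}
\end{equation}
both sides being zero for inadmissible spins. A flow assigns vectors
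$\Jvec_e\in\mathbb R^3$ to the oriented edges, with sum zero at each
vertex. Each vertex lies on two cycles that use different pairs of its
edges, so a generic flow forms a nondegenerate triangle at every vertex.
Fix such a flow, and smooth functions $\phi_e\ge0$ narrowly supported
around the lengths $|\Jvec_e|$ and positive there.

For a large parameter $\Lambda$, let
$F_e=\sum_d\phi_e(d/\Lambda)\,d\,\chi_d$. If $g$ has eigenvalues $e^{\pm
i\vartheta}$, $0\le\vartheta\le\pi$, then $\chi_d(g)=\sin
d\vartheta/\sin\vartheta$. Poisson summation shows that
$\Lambda^{-3}F_e$ decays faster than any power of $1+\Lambda\vartheta$.
It also shows that at $\vartheta=|\xi|/\Lambda$ this function converges
to the Fourier transform, at $\xi\in\mathbb R^3$, of
$\phi_e(|\Jvec|)/4\pi$.

Sum (\ref{wigner}) with the weights $\prod_ed_e\phi_e(d_e/\Lambda)$, fix
one $g_v$ at the identity, and rescale the others by $\Lambda$. The
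edges of a spanning tree provide dominated convergence. By Fourier
inversion, the sum is asymptotic to a positive constant times
\[
\Lambda^{3E_1-3V_1+3}\int_{\rm flows}\prod_e\phi_e(|\Jvec_e|)\,d\Jvec.
\]
The integral is positive. The sum has $O(\Lambda^{E_1})$ terms, with
weights $O(\Lambda^{E_1})$. So there are spins, regular for a fixed
$\eta$ and with $d_e\asymp\Lambda$, such that
\begin{equation}
|\{\Gamma_1\}|\gtrsim\Lambda^{3/2-3V_1/4}.
\label{average}
\end{equation}

Let $\cL$ be removable, and let $\Gamma_0$ be the graph left by removing
it. Choose spins on each component by (\ref{average}), giving any circle
a dimension $\asymp\Lambda$. Then
$|\{\Gamma_0\}|\gtrsim\Lambda^{1-3V_\cL/4}$. We extend these spins to
$\Gamma$ as follows. A ladder of $\cL$ has equal spins $j$ on the outer
edges at one end, and equal spins $j'$ at the other. Give its rails spin
$j$, and give all rungs but the first two fixed spins that form regular
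triangles. This is possible because $r\ge3$, so the last rung is free to
pass from $j$ to $j'$. The spins $l_1,l_2$ of the first two rungs will
vary.

We return to $3j$-symbols of unit norm, and put $\alpha=2j+1$. A rung of
spin $l$ acts on total spin $k$ as $\pm\lambda_k(l)/\alpha$, with a sign
independent of $k$, where $\lambda_k(l)$ is (\ref{lambda}) with
$j_1=j_2=j$ and $j_3=l$. By (\ref{rec}), $\lambda_k(l)$ is a polynomial
of degree $k$ in
\[
z=l(l+1)/[\alpha(\alpha-1)]\in[0,1].
\]
These polynomials are orthogonal for the probability weight
$(2l+1)/\alpha^2$, $0\le l\le\alpha-1$. Averaging over all $l$ would
therefore isolate $k=0$, but it would use degenerate triangles. With two
rungs we can avoid them.

Fix a large $m_0$ and a small $\theta>0$, and let $K=\lceil
m_0\log\Lambda\rceil$. Call $l$ \emph{interior} if $\zeta\le
z\le1-\zeta$, where $\zeta<1/20$ is a constant to be chosen. Let $f_1$
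be the probability weight proportional to $(2l+1)z^K(1-z)^K$. It
annihilates $\lambda_k$ for $k>2K$. Its mass outside the interior is
$\lesssim(6\zeta)^K\le\Lambda^{-m_0}$.

Next consider a polynomial of degree at most $2K$ that is bounded by 1
at the interior points. These have spacing $O(1/\Lambda)$, so by
Markov's inequality for the derivative it is bounded by 2 on
$[\zeta,1-\zeta]$. By Chebyshev's extremal property \cite{Rivlin} it is
then bounded by $2\exp O(K\sqrt\zeta)$ on $[0,1]$. This is at most
$\Lambda^\theta$ if $\zeta$ is small enough. By duality, the average of
such polynomials over all $l$ is represented by a signed weight $f_2$,
supported on the interior, with $\sum|f_2|\le\Lambda^\theta$. Therefore,
for every $k$,
\begin{equation}
\sum_{l_1,l_2}f_1(l_1)f_2(l_2)\,\lambda_k(l_1)\lambda_k(l_2)=\delta_{k0}.
\label{isolate}
\end{equation}

Apply (\ref{isolate}) to every ladder of $\cL$, absorbing the signs into
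the weights. The weighted sum of the values $\{\Gamma\}$ is the term
with $k=0$ in all these ladders. In that term each rung gives a factor
$\asymp1/\Lambda$. The two normalized singlets at the ends of a ladder
give a further factor $\asymp1/\Lambda$ and join the outer edges in
pairs. So its modulus is
\[
\asymp\Lambda^{-(V-V_\cL)/2-|\cL|}\,|\{\Gamma_0\}|.
\]
Since $|\{\Gamma\}|\le1$ for all spins, the terms in which some rung is
not interior contribute $O(\Lambda^{\theta|\cL|-m_0})$. This is
negligible for large $m_0$. Some choice of interior rungs therefore has
\[
|A|\gtrsim\Lambda^{-V_\cL/4-(1+\theta)|\cL|}.
\]
These spins are $\eta$-regular for an $\eta$ independent of $\Lambda$,
and $N\asymp\Lambda$. Letting $\theta\to0$ gives
\begin{equation}
\omega(\Gamma)\le|\cL|+V_\cL/4,
\label{converse}
\end{equation}
which completes the proof of (\ref{main}).

As an example, if no two squares of $\Gamma$ share an edge, then $D=V$,
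and $\omega$ lies between $cV$ and $V/4$. On the other hand, if two long
ladders and one other edge form a cut, they cannot both be removed. The
exponent then grows at least linearly with the length of the shorter
one, although $V-2q$ stays fixed.

The linear order in (\ref{uniform}) is also attained with all spins
equal. Regard a square as an operator from one pair of opposite corners
to the other, and join an even number $m\ge4$ of copies in a ring. This
graph is irreducible, with $V-2q=2m$. The operator has real eigenvalues
$x_k$, and $x_0=\pm A(K_4)$. Hence $N|A|=\sum(2k+1)x_k^m\ge
A(K_4)^m$. By the Ponzano-Regge formula \cite{PR,Roberts},
$|A(K_4)|\gtrsim N^{-1/2}$ for infinitely many spins. So (\ref{uniform})
cannot hold with $c>1/4$.

The Amit-Roginsky model is a larger application. There all spins equal
an integer $j$, and $NA(\Gamma)$ is the group factor of a connected
vacuum diagram \cite{AR,BD}. It vanishes if $\Gamma$ has a bridge.
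Otherwise, cutting along cuts of two and three edges writes $A(\Gamma)$,
up to sign, as a product over irreducible factors \cite{Yutsis}. The
melonic diagrams are those with no such factor, and have $|A|=1$. Let
$s(\Gamma)$ be the sum of $s$ over the factors. Then (\ref{uniform})
gives
\begin{equation}
|A(\Gamma)|\le N^{-c\,s(\Gamma)}
\label{hierarchy}
\end{equation}
for every diagram, with one $N_0$ for all of them. A diagram that is not
$O(N^{-\omega})$ has at most $\omega/c$ factors. By (\ref{ns}), each
factor comes from one of finitely many graphs by lengthening ladders.

This bound also controls the sum over diagrams. An irreducible graph has
genus at most $2s$, since it has at most $2s$ edges outside its ladders,
and closed ladders have genus at most 1. Genus is subadditive under
gluing along two or three edges, so $\Gamma$ has genus at most
$2s(\Gamma)$. A cubic graph of genus $\gamma$ is specified by a plane
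spanning tree, $2\gamma$ further edges that leave a single face, and
noncrossing chords of that face. So there are at most $C^VV^{8s}$
diagrams with given $V$ and $s$, for an absolute constant $C$.

For a coupling $|g|<1/C$, the series $\sum g^VA(\Gamma)$ over the
diagrams with any fixed $s$ therefore converges. Moreover, for each
$s_0$,
\begin{equation}
\sum_{s(\Gamma)\ge s_0,\ V\le N^{c/16}}|g|^V|A(\Gamma)|=O(N^{-cs_0}).
\end{equation}
The hierarchy thus holds up to an order of perturbation theory that
grows as a power of $N$. In the fermionic model of \cite{BLM} the
diagrams are bipartite and the $9j$-symbol vanishes, so all factors have
$V\ge8$. By (\ref{eight}), no non-melonic diagram exceeds the order
$(\log N)/N$ found there for the cube.

The method avoids any description of the classical configurations or
their caustics, which is why it applies to all graphs and all regular
spins. The price is that our value of $c$ is far from optimal, and we do
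not obtain exact exponents. These depend on the singularities of the
classical problem, where the techniques of \cite{HL,EHHL} apply. The
construction behind (\ref{converse}) also uses unequal spins, so at
equal spins we have lower bounds on the amplitude only for particular
graphs.

\end{document}
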